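\documentclass[a4paper,11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath, amsthm, amssymb, enumerate, mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\title[Plane-like minimizers via a vanishing field]{Non-local plane-like minimizers in a periodic medium via a vanishing external field}
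\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cozzi and Valdinoci on the existence of plane-like minimizers for non-local Ginzburg-Landau-type energies in a periodic medium. The interface is created by a weak external field, which is then switched off. The construction works at once for all directions and all kernels, and it needs neither constrained periodic minimization nor H\"older or density estimates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In~\cite{CV17}, Cozzi and Valdinoci showed that a non-local phase transition energy in a periodic medium has minimizers whose interface lies in a slab of any given direction, with a width that does not depend on the direction. Our purpose is to give a short and self-contained proof of their result.

A model for the problem is the equation
$$
(-\Delta)^s u = a(x) \, (u - u^3) \quad \mbox{in } \R^n,
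$$
where~$s \in (0,1)$ and~$a$ is smooth, positive and~$\Z^n$-periodic. The values~$\pm 1$ are the pure phases, and the region where~$u$ is far from both is the interface.

\smallskip

We work in the full generality of~\cite{CV17}. All sets and functions are understood to be measurable. The interactions are described by a kernel~$K: \R^n \times \R^n \to [0,+\infty]$ such that, for a.e.~$x, y \in \R^n$ and every~$k \in \Z^n$,
\begin{gather}
K(x,y) = K(y,x), \tag{K1} \label{K1} \\
\frac{\lambda \, \chi_{[0,1]}(|x-y|)}{|x-y|^{n+2s}} \le K(x,y) \le \frac{\Lambda}{|x-y|^{n+2s}}, \tag{K2} \label{K2} \\
K(x+k,y+k) = K(x,y), \tag{K3} \label{K3}
\end{gather}
with~$\Lambda \ge \lambda > 0$. The potential~$W: \R^n \times \R \to [0,+\infty)$ satisfies, for a.e.~$x \in \R^n$,
\begin{gather}
W(x,\pm 1) = 0, \tag{W1} \label{W1} \\
W(x,r) \ge \gamma(\theta) \quad \mbox{whenever } |r| \le \theta < 1, \tag{W2} \label{W2} \\
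W(x,\cdot) \mbox{ is continuous and bounded by } W^* \mbox{ on } [-1,1], \tag{W3} \label{W3} \\
W(x+k,r) = W(x,r) \quad \mbox{for } k \in \Z^n \mbox{ and } r \in [-1,1], \tag{W4} \label{W4}
\end{gather}
where~$\gamma: [0,1) \to (0,+\infty)$ is non-increasing and~$W^* > 0$. The main theorem of~\cite{CV17} also assumes that~$W$ is differentiable in~$r$, with~$|W_r| \le W^*$ on~$[-1,1]$. That assumption is removed in~\cite[Section~7]{CV17} by means of the regularity theory of~\cite{C17}, and we will not need it. A quantity is \emph{universal} if it is determined by~$n$,~$s$,~$\lambda$,~$\Lambda$,~$W^*$ and~$\gamma$.

We use the abbreviations
$$
\delta u(x,y) := u(x) - u(y), \qquad d\mu := K(x,y) \, dx \, dy,
$$
and denote by~$\CC_\Omega$ the set of pairs~$(x,y)$ with at least one entry in~$\Omega$. The energy of~$u: \R^n \to \R$ in~$\Omega$ is
\begin{equation} \label{Edef}
\E(u;\Omega) := \frac12 \int_{\CC_\Omega} |\delta u|^2 \, d\mu + \int_\Omega W(x,u) \, dx.
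\end{equation}

\begin{definition}
We call~$u$ a \emph{local minimizer} of~$\E$ in a bounded set~$\Omega$ if~$\E(u;\Omega)$ is finite and does not exceed~$\E(v;\Omega)$ for any~$v$ equal to~$u$ outside~$\Omega$. If this holds for all bounded~$\Omega$, we call~$u$ a \emph{class~A minimizer}.
\end{definition}

Given~$\omega \in \Q^n \setminus \{0\}$, a function~$u$ is \emph{$\sim_\omega$-periodic} if~$u(\cdot + k) = u$ for all~$k \in \Z^n$ with~$\omega \cdot k = 0$. We can now state the result, which is~\cite[Theorem~1.4]{CV17}.

\begin{theorem} \label{mainthm}
Let~$n \ge 2$,~$s \in (0,1)$, and let~\eqref{K1}--\eqref{K3} and~\eqref{W1}--\eqref{W4} hold. For each~$\theta \in (0,1)$ there is~$M_0 > 0$, determined by~$\theta$ and universal quantities, with the following property. For every~$\omega \in \R^n \setminus \{0\}$, the energy~$\E$ has a class~A minimizer~$u_\omega: \R^n \to [-1,1]$ such that
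\begin{equation} \label{planelike}
u_\omega \ge \theta \ \mbox{ in } \{ \omega \cdot x < 0 \} \qquad \mbox{and} \qquad u_\omega \le -\theta \ \mbox{ in } \{ \omega \cdot x > M_0 |\omega| \}.
\end{equation}
In particular,~$\{ |u_\omega| < \theta \} \subseteq \{ 0 \le \omega \cdot x \le M_0 |\omega| \}$. In addition,
\begin{itemize}
\item for~$\omega \in \Q^n$, the function~$u_\omega$ is~$\sim_\omega$-periodic;
\item for~$\omega \notin \Q^n$, it is a locally uniform limit of periodic class~A minimizers.
\end{itemize}
\end{theorem}

The signs in~\eqref{planelike}, which exclude the constants~$\pm 1$, are implicit in the construction of~\cite{CV17}.

\smallskip

Results of this kind were obtained by Caffarelli and de la Llave~\cite{CdlL01} for minimal surfaces and by Valdinoci~\cite{V04} for local phase transitions, and the proof in~\cite{CV17} follows their scheme. For rational~$\omega$, an energy per period is minimized under a constraint outside a slab. One constructs the smallest minimizer and shows that it is unaffected by enlarging the period, that it is minimal under compact perturbations, and that it is ordered with respect to its integer translates (the \emph{Birkhoff property}). Energy and H\"older estimates then serve to release the constraint. As the energy per period can be identically infinite when~$s \le 1/2$, all this is done for rapidly decaying kernels, and a further limit gives the general case. The same scheme is combined with density estimates in~\cite{CV18}, where the dependence of the width on the period is found under stronger hypotheses. See~\cite{CDV17, P17} for related models.

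Other approaches are known for different energies. For sharp interfaces one can use a cell problem, as in~\cite{CT09} and, for translation invariant kernels with finite first moment, in~\cite{DNVV26}. For local diffuse interfaces, Morfe~\cite{M22} treats all directions together by minimizing a Lagrangian on~$\R \times \mathbb{T}^n$. In these settings the interface has finite energy per unit area.

\smallskip

Here we only minimize in balls, with exterior datum~$-1$. In the ball~$B_j$ we add to the potential the term
$$
\Big( \varepsilon \sign(\omega \cdot x) + \frac1j \Big) \, u.
$$
A strictly larger field gives a smaller minimizer. Our field is non-decreasing along~$\omega$ and strictly decreasing in~$j$, so the limit as~$j \to +\infty$ has the Birkhoff property, whichever minimizers were chosen. Periodicity is a special case of this property. The field acts on the volume, and hence it forces both phases to appear, however small~$\varepsilon$ is. We translate a point of transition to the origin and let~$\varepsilon \to 0$. No quotient space, constraint, smallest minimizer or truncation of the kernel is involved.

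The Birkhoff property makes the averages of~$u$ over unit cells monotone along~$\omega$, and a rough energy bound shows that they are close to~$\pm 1$ outside a slab of controlled width. To pass to pointwise values we use an~$L^1$--$L^\infty$ estimate for the difference of two minimizers. The same estimate gives the uniform convergence in Theorem~\ref{mainthm}, so it replaces the H\"older theory altogether. Apart from basic real analysis, the only result used without proof is the compactness of the embedding of~$H^s$ into~$L^2$ on a ball.

\smallskip

We have not seen this construction in the literature, but its ingredients have well-known sources. Holding an interface in place with a gravity-like field is a classical device in statistical mechanics; see e.g.~\cite{AOV}. Comparison under ordered forcing terms is a standard consequence of submodularity~\cite{T78, Ch04}, and limits of minimizers with constant exterior data are used for a non-local double-well energy in~\cite{DO13}. The competitor in our energy estimate is that of~\cite{SV14, CV17}. Finding a region of almost pure phase and spreading it by the Birkhoff property is an idea of~\cite{CdlL01, V04}, also used in~\cite{CV17}. The~$L^1$--$L^\infty$ estimate is a form of De Giorgi's first lemma. In its proof we work directly with minimality as in~\cite{GG82, C17}, truncate along a barrier as in~\cite{CCV11}, bound the kernel outside a small set as in~\cite[Section~6]{DPV12}, and conclude by a differential inequality as in~\cite[Chapter~2]{LU68}.

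\smallskip

Section~\ref{fieldsec} introduces the external field and the comparison principle. The pointwise estimate and the energy estimate are proved in Sections~\ref{supsec} and~\ref{ensec}. Section~\ref{proofsec} contains the proof of Theorem~\ref{mainthm}.

\section{Minimizers in an external field} \label{fieldsec}

From now on the hypotheses of Theorem~\ref{mainthm} are in force, and~$C, c$ denote positive universal constants that may change from line to line. We write
$$
\D(u,\varphi) := \int \delta u \, \delta \varphi \, d\mu, \qquad [\varphi] := \D(\varphi,\varphi)^{1/2},
$$
and let~$X_0(\Omega)$ be the space of functions~$\varphi$ that vanish outside~$\Omega$ and have~$[\varphi] < +\infty$. Since~$r \mapsto r_+$ is non-decreasing and~$1$-Lipschitz, every function~$w$ satisfies
\begin{equation} \label{pospart}
|\delta (w_+)|^2 \le \delta w \, \delta (w_+) \le |\delta w|^2.
\end{equation}

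A \emph{field} is a function~$g: \R^n \to [-2,2]$. Setting~$T(r) := \max\{-1,\min\{r,1\}\}$, we let~$\E_g$ be the energy~\eqref{Edef} with~$W$ replaced by
$$
W_g(x,r) := W(x,T(r)) + g(x) \, T(r).
$$
This potential is continuous in~$r \in \R$, and~$|W_g| \le W^* + 2$.

\begin{definition}
A \emph{$g$-minimizer} in a bounded set~$\Omega$ is a local minimizer~$u: \R^n \to [-1,1]$ of~$\E_g$ in~$\Omega$. It is \emph{entire} if it is a~$g$-minimizer in every ball.
\end{definition}

By expanding the square in~$\E_g(u+\varphi;\Omega)$, we see that~$u: \R^n \to [-1,1]$ is a~$g$-minimizer in~$\Omega$ if and only if~$\delta u \in L^2(\CC_\Omega,\mu)$ and
\begin{equation} \label{min}
\D(u,\varphi) + \frac12 [\varphi]^2 + \int \big( W_g(x,u+\varphi) - W_g(x,u) \big) \, dx \ge 0 \quad \mbox{for all } \varphi \in X_0(\Omega).
\end{equation}
In particular, minimality passes to subsets of~$\Omega$. By periodicity, if~$k \in \Z^n$ then~$u(\cdot+k)$ is a~$g(\cdot+k)$-minimizer in~$\Omega - k$.

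By~\eqref{W1} we have~$0 \le W_0 \le W$, with~$W_0 = W$ for~$|r| \le 1$. Hence \emph{every entire~$0$-minimizer is a class~A minimizer of~$\E$}, and the constants~$\pm 1$ are entire~$0$-minimizers.

\begin{remark} \label{rellich}
On a ball~$B$, a sequence that is bounded in~$L^2(B)$ and for which~$\iint_{B \times B} |\delta u_j|^2 |x-y|^{-n-2s} \, dx \, dy$ is bounded is precompact in~$L^2(B)$; see~\cite[Theorem~7.1]{DPV12}. Consequently, if~$|u_j| \le 1$ and~$\int_{B \times B} |\delta u_j|^2 \, d\mu$ is bounded, then a subsequence converges a.e. in~$B$. Indeed,~\eqref{K2} controls the pairs with~$|x-y| \le 1$, and the others contribute at most~$4|B|^2$.
\end{remark}

\begin{lemma} \label{complem}
Let~$B$ be a ball and let~$g, h$ be fields.
\begin{enumerate}[(i)]
\item There is a~$g$-minimizer in~$B$ that equals~$-1$ outside~$B$.
\item Let~$u$ be a~$g$-minimizer and~$v$ an~$h$-minimizer in~$B$. If~$g > h$ in~$B$ and~$u \le v$ outside~$B$, then~$u \le v$ a.e. in~$\R^n$.
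\end{enumerate}
\end{lemma}

\begin{proof}
(i) Among functions equal to~$-1$ outside~$B$, the energy~$\E_g(\cdot\,;B)$ is bounded below, and it is finite at the constant~$-1$. Composing with~$T$ does not increase it, so there is a minimizing sequence with values in~$[-1,1]$. By Remark~\ref{rellich}, a subsequence converges a.e. The limit is a minimizer, by Fatou's lemma for the interaction and dominated convergence for the potential.

(ii) By~\eqref{pospart},~$\varphi := (u-v)_+$ belongs to~$X_0(B)$. We apply~\eqref{min} to~$u$ with~$-\varphi$ and to~$v$ with~$\varphi$, and add. Since~$u - \varphi = \min\{u,v\}$ and~$v + \varphi = \max\{u,v\}$, the terms containing~$W$ cancel. Using~\eqref{pospart} again, we get
$$
\int_B (g-h) \, \varphi \, dx \le [\varphi]^2 - \D(u-v,\varphi) \le 0.
$$
Thus~$\varphi = 0$ a.e.
\end{proof}

\section{A pointwise estimate} \label{supsec}

In this section we show that two minimizers which are close on average are uniformly close.

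\begin{proposition} \label{supprop}
Let~$u, v$ be entire~$0$-minimizers and let~$\beta := s/(n+s)$. There is a universal~$C_1$ such that, for every~$x_0 \in \R^n$,
$$
\| u - v \|_{L^\infty(B_{1/4}(x_0))} \le C_1 \| u - v \|_{L^1(B_{1/2}(x_0))}^\beta.
$$
\end{proposition}

\begin{proof}
Let~$\psi(x) := \min \{ 2, (8|x-x_0| - 2)_+ \}$ and~$w := u - v - \psi$. Since~$\psi$ is bounded and Lipschitz,~\eqref{K2} gives
\begin{equation} \label{psi}
\int_{\CC_A} |\delta \psi|^2 \, d\mu \le C |A| \quad \mbox{for every set } A.
\end{equation}
Fix~$t \ge 0$ and put~$A_t := \{ w > t \}$ and~$\varphi := (w-t)_+$. As~$\psi = 2$ outside~$B_{1/2}(x_0)$, the set~$A_t$ lies in this ball. Moreover,~$\varphi \in X_0(A_t)$ by~\eqref{pospart}.

Applying~\eqref{min} to~$\tau \varphi$, we find
$$
\tau \D(u,\varphi) + \frac{\tau^2}{2} [\varphi]^2 + W^* |A_t| \ge 0 \quad \mbox{for all } \tau \in \R,
$$
and therefore~$|\D(u,\varphi)| \le C |A_t|^{1/2} [\varphi]$. The same bound holds for~$v$. It also holds for~$\psi$, by~\eqref{psi} and the Cauchy-Schwarz inequality. So~\eqref{pospart} yields~$[\varphi]^2 \le \D(w,\varphi) \le C |A_t|^{1/2} [\varphi]$, that is,
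\begin{equation} \label{upper}
[\varphi]^2 \le C |A_t|.
\end{equation}

Suppose that~$|A_t| > 0$ and define~$\rho$ by~$|B_\rho| = 2|A_t|$. Then~$\rho \le 1$, and~$|B_\rho(x) \setminus A_t| \ge |A_t|$ for every~$x$. By~\eqref{K2},
\begin{equation} \label{lower}
[\varphi]^2 \ge \int_{A_t} \varphi(x)^2 \int_{B_\rho(x) \setminus A_t} \frac{\lambda}{\rho^{n+2s}} \, dy \, dx \ge c \, |A_t|^{-2s/n} \int \varphi^2 \, dx.
\end{equation}
From~\eqref{upper} and~\eqref{lower} we obtain
$$
f(t) := \int (w-t)_+ \, dx \le |A_t|^{1/2} \| \varphi \|_{L^2(\R^n)} \le C |A_t|^{1+s/n},
$$
which is also true when~$|A_t| = 0$.

Now,~$f(t) = \int_t^{+\infty} |A_\tau| \, d\tau$. Hence~$f$ is Lipschitz and~$f'(t) = -|A_t| \le -c f(t)^{1-\beta}$ for a.e.~$t > 0$. Thus~$(f^\beta)' \le -c$ a.e. on the interval where~$f > 0$, and so~$f$ vanishes at~$t = C f(0)^\beta$. This means that~$w \le C f(0)^\beta$ a.e. Since~$f(0) \le \| u - v \|_{L^1(B_{1/2}(x_0))}$ and~$w = u - v$ in~$B_{1/4}(x_0)$, we have the required bound from above for~$u - v$. Exchanging~$u$ and~$v$ completes the proof.
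\end{proof}

\section{An energy estimate} \label{ensec}

We next show that the energy of a minimizer grows more slowly than the volume. We do not need the sharp rate, and it suffices to consider the interior part
$$
\I(u;Q) := \frac12 \int_{Q \times Q} |\delta u|^2 \, d\mu + \int_Q W(x,u) \, dx.
$$

\begin{proposition} \label{enprop}
Let~$Q$ be a cube of side~$R \ge 1$ and let~$u$ be a~$g$-minimizer in~$Q' := \{ \dist(\cdot,Q) < 1 \}$. Then, for both~$\sigma = 1$ and~$\sigma = -1$,
\begin{equation} \label{enest}
\I(u;Q) + \int_Q g \, (u - \sigma) \, dx \le C R^{n-s}.
\end{equation}
\end{proposition}

\begin{proof}
Let~$\zeta := (1 - \dist(\cdot,Q))_+$ and~$v := \sigma \max \{ \sigma u, 2\zeta - 1 \}$. Then~$v = \sigma$ in~$Q$ and~$v = u$ outside~$Q'$. Also,~$|\delta v|^2 \le |\delta u|^2 + 4 |\delta \zeta|^2$ everywhere, while~$\delta v = 0$ in~$Q \times Q$. Hence the inequality~$\E_g(u;Q') \le \E_g(v;Q')$ bounds the left-hand side of~\eqref{enest} by
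$$
2 [\zeta]^2 + 2 (W^* + 2) \, |Q' \setminus Q|.
$$
We have~$|Q' \setminus Q| \le C R^{n-1}$ and, for every~$z \in \R^n$,
$$
\| \zeta(\cdot+z) - \zeta \|_{L^2}^2 \le \min \left\{ |z|^2 \| \nabla \zeta \|_{L^2}^2, \, 4 \| \zeta \|_{L^2}^2 \right\} \le C R^n \min \{ |z|^2/R, 1 \}.
$$
By~\eqref{K2} and the substitution~$z = \sqrt{R} \, z'$, it follows that
\[
[\zeta]^2 \le C R^n \int_{\R^n} \frac{\min \{ |z|^2/R, 1 \}}{|z|^{n+2s}} \, dz \le C R^{n-s}. \qedhere
\]
\end{proof}

A first consequence is compactness.

\begin{corollary} \label{cptcor}
For~$j \in \N$, let~$u_j$ be a~$g_j$-minimizer in~$B_j$, and suppose that~$g_j \to g$ pointwise. Then a subsequence of~$\{u_j\}$ converges a.e., and thus in~$L^1_{\rm loc}(\R^n)$, to an entire~$g$-minimizer.
\end{corollary}

\begin{proof}
Fix a ball~$B$ and a cube~$Q \supseteq \{ \dist(\cdot,B) < 1 \}$. For large~$j$, estimate~\eqref{enest} bounds~$\int_{Q \times Q} |\delta u_j|^2 \, d\mu$ independently of~$j$. The pairs in~$\CC_B \setminus (Q \times Q)$ have~$|x-y| \ge 1$, so they form a set of finite~$\mu$-measure. Hence~$\delta u_j$ is eventually bounded in~$L^2(\CC_B,\mu)$.

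By Remark~\ref{rellich} and a diagonal argument, a subsequence converges a.e. to some~$u: \R^n \to [-1,1]$. Along it,~$\delta u_j \to \delta u$ weakly in~$L^2(\CC_B,\mu)$ for every~$B$, because the sequence is bounded there and converges~$\mu$-a.e. For fixed~$\varphi \in X_0(B)$ we can therefore pass to the limit in the first term of~\eqref{min}. The last term converges by dominated convergence.
\end{proof}

The second consequence is that every large cube contains a region of almost pure phase. For~$k \in \Z^n$, we define the \emph{cell}~$P_k$ and the average of~$u$ on it by
$$
P_k := k + [0,1)^n, \qquad m_u(k) := \int_{P_k} u \, dx.
$$
A \emph{block} of side~$R \in \N$ is a cube made of~$R^n$ cells.

\begin{corollary} \label{cellcor}
For each~$\eta \in (0,1)$ there is~$R \in \N$, determined by~$\eta$ and universal quantities, with the following property. If~$u$ is an entire~$0$-minimizer, then every block of side~$R$ contains a cell~$P_k$ with~$|m_u(k)| \ge 1 - 3\eta$.
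\end{corollary}

\begin{proof}
Let~$P = P_k$ be any cell. For~$x, y \in P$, the points~$x_i := x + \frac{i}{n} (y-x)$, with~$0 \le i \le n$, lie in~$P$ and satisfy~$|x_i - x_{i-1}| \le 1$. We have~$|\delta u(x,y)|^2 \le n \sum_{i=1}^n |\delta u(x_{i-1},x_i)|^2$, and each linear map~$(x,y) \mapsto (x_{i-1},x_i)$ has determinant~$n^{-n}$. Since~$K \ge \lambda$ at distances up to~$1$, we get
$$
\iint_{P \times P} |\delta u|^2 \, dx \, dy \le \frac{n^{n+2}}{\lambda} \int_{P \times P} |\delta u|^2 \, d\mu.
$$
Furthermore,~\eqref{W2} gives~$1 - r^2 \le 2\eta + W(x,r)/\gamma(1-\eta)$ for~$|r| \le 1$. Therefore,
\begin{align*}
1 - |m_u(k)| \le 1 - m_u(k)^2 & = \int_P (1 - u^2) \, dx + \frac12 \iint_{P \times P} |\delta u|^2 \, dx \, dy \\
& \le 2\eta + C_\eta \, \I(u;P),
\end{align*}
with~$C_\eta := n^{n+2}/\lambda + 1/\gamma(1-\eta)$. The sum of~$\I(u;P)$ over the~$R^n$ cells of a block~$Q$ is at most~$\I(u;Q) \le C R^{n-s}$. So one of these cells has~$\I(u;P) \le C R^{-s}$, and it is enough to take~$R$ with~$C_\eta C R^{-s} \le \eta$.
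\end{proof}

\section{Proof of Theorem~\ref{mainthm}} \label{proofsec}

We first construct a minimizer with the Birkhoff property, then bound the width of its interface, and finally collect the conclusions. In the first two subsections,~$\omega$ is an arbitrary unit vector.

\subsection{The Birkhoff property}

We say that~$u: \R^n \to [-1,1]$ has the \emph{Birkhoff property} if
\begin{equation} \label{birk}
u(\cdot + k) \le u \ \mbox{ a.e.,} \quad \mbox{for all } k \in \Z^n \mbox{ with } \omega \cdot k \ge 0.
\end{equation}
This property is preserved by translations and a.e. limits, and it implies that
\begin{equation} \label{mono}
m_u(k) \le m_u(\ell) \quad \mbox{whenever } \omega \cdot k \ge \omega \cdot \ell.
\end{equation}

\begin{proposition} \label{birkprop}
There is an entire~$0$-minimizer~$u$ with the Birkhoff property such that
\begin{equation} \label{signs}
m_u(k) \ge 0 \ \mbox{ if } \omega \cdot k \le 0 \qquad \mbox{and} \qquad m_u(k) \le 0 \ \mbox{ if } \omega \cdot k \ge 1.
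\end{equation}
\end{proposition}

\begin{proof}
Fix~$\varepsilon \in (0,1]$ and consider the fields
$$
g(x) := \varepsilon \sign(\omega \cdot x) \qquad \mbox{and} \qquad g_j := g + \frac1j.
$$
By Lemma~\ref{complem}(i), there is a~$g_j$-minimizer~$v_j$ in~$B_j$ equal to~$-1$ outside~$B_j$. By Corollary~\ref{cptcor}, a subsequence converges a.e. to an entire~$g$-minimizer~$v$.

Let~$k \in \Z^n$ with~$\omega \cdot k \ge 0$, and let~$i > j + |k|$. The function~$v_j(\cdot+k)$ is a~$g_j(\cdot+k)$-minimizer in the ball~$B_j - k \subseteq B_i$, and it equals~$-1$ outside that ball. Since~$g_j(\cdot+k) \ge g_j > g_i$, Lemma~\ref{complem}(ii) gives
$$
v_j(\cdot+k) \le v_i \quad \mbox{a.e. in } \R^n.
$$
Letting first~$i$ and then~$j$ go to infinity along the subsequence, we see that~$v$ has the Birkhoff property.

Next,~$m_v$ takes both signs. Indeed, let~$\sigma = \pm 1$ and let~$Q$ be a block of side~$R$ in the half-space where~$g = -\sigma \varepsilon$. Then~\eqref{enest} gives
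$$
\varepsilon \int_Q (1 - \sigma v) \, dx \le C R^{n-s}.
$$
For~$R$ large, this forces~$\sigma m_v > 0$ on some cell of~$Q$. Along a lattice path from a cell with positive average to one with negative average, we find~$p, q \in \Z^n$ with~$|p-q| = 1$ and~$m_v(p) \ge 0 \ge m_v(q)$. As~$\omega \cdot (q-p) \le 1$, it follows from~\eqref{mono} that~$u^\varepsilon := v(\cdot + p)$ satisfies~\eqref{signs}.

Thus~$u^\varepsilon$ satisfies~\eqref{birk} and~\eqref{signs}, and it is an entire minimizer for a field bounded in absolute value by~$\varepsilon$. By Corollary~\ref{cptcor}, along some sequence~$\varepsilon \to 0$ it converges to an entire~$0$-minimizer. Both~\eqref{birk} and~\eqref{signs} pass to the limit.
\end{proof}

\subsection{The width of the interface}

We now show that such a minimizer is plane-like.

\begin{proposition} \label{widthprop}
There is~$M > 0$, determined by~$\theta$ and universal quantities, such that the function~$u$ of Proposition~\ref{birkprop} satisfies
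$$
u \ge \theta \ \mbox{ a.e. in } \{ \omega \cdot x < -M \} \qquad \mbox{and} \qquad u \le -\theta \ \mbox{ a.e. in } \{ \omega \cdot x > M \}.
$$
\end{proposition}

\begin{proof}
With~$C_1$ and~$\beta$ as in Proposition~\ref{supprop}, choose~$\eta \in (0,1)$ so that~$C_1 (3 \cdot 2^n \eta)^\beta \le 1 - \theta$. Let~$R$ be given by Corollary~\ref{cellcor}, and set~$M := \sqrt{n} \, (R+1) + 2$.

Let~$\ell \in \Z^n$ with~$\omega \cdot \ell \le -\sqrt{n} R$. Take the block of side~$R$ that has~$P_\ell$ as a corner cell and extends in the direction~$e_i$ if~$\omega_i \ge 0$, and in the direction~$-e_i$ otherwise. All its cells~$P_k$ satisfy~$\omega \cdot \ell \le \omega \cdot k \le 0$. For the cell provided by Corollary~\ref{cellcor}, we deduce from~\eqref{mono} and~\eqref{signs} that
$$
m_u(\ell) \ge m_u(k) = |m_u(k)| \ge 1 - 3\eta.
$$
If instead~$\omega \cdot \ell \ge \sqrt{n} R + 1$, we take the block extending in the opposite directions. Its cells satisfy~$1 \le \omega \cdot k \le \omega \cdot \ell$, and in the same way we get~$m_u(\ell) \le -1 + 3\eta$.

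A ball~$B_{1/2}(x_0)$ meets at most~$2^n$ cells~$P_\ell$, each with~$|\ell - x_0| \le \sqrt{n} + 1$. Hence
$$
\| u - \sigma \|_{L^1(B_{1/2}(x_0))} \le 3 \cdot 2^n \eta,
$$
with~$\sigma = 1$ if~$\omega \cdot x_0 < -M$ and~$\sigma = -1$ if~$\omega \cdot x_0 > M$. Proposition~\ref{supprop}, applied to~$u$ and the constant~$\sigma$, yields~$|u - \sigma| \le 1 - \theta$ a.e. in~$B_{1/4}(x_0)$.
\end{proof}

\subsection{Rational and irrational directions}

To obtain statements valid at every point, we represent each minimizer~$u$ by
$$
x \longmapsto \limsup_{j \to +\infty} \frac{1}{|B_{1/j}|} \int_{B_{1/j}(x)} u \, dy.
$$
By Lebesgue's differentiation theorem, this changes~$u$ only on a null set. The choice commutes with translations. With it, an inequality~$u \le v + t$, with~$t \in \R$, that holds a.e. in an open set holds everywhere in that set.

Set~$M_0 := 2M + 1$. Given~$\omega \in \Q^n \setminus \{0\}$, let~$u$ be the minimizer of Proposition~\ref{birkprop} for the unit vector~$\nu := \omega/|\omega|$. Choose~$p \in \Z^n$ with~$M \le \nu \cdot p \le M+1$; a multiple of any~$e_i$ with~$\nu_i \ne 0$ will do. Then~$u_\omega := u(\cdot - p)$ is an entire~$0$-minimizer, hence a class~A minimizer of~$\E$. It satisfies~\eqref{planelike} by Proposition~\ref{widthprop}. If~$k \in \Z^n$ and~$\omega \cdot k = 0$, then~\eqref{birk} applies to both~$k$ and~$-k$, so~$u_\omega$ is~$\sim_\omega$-periodic.

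Given~$\omega \in \R^n \setminus \Q^n$, take~$\omega_j \in \Q^n \setminus \{0\}$ converging to~$\omega$. By Corollary~\ref{cptcor}, a subsequence of the periodic minimizers~$u_{\omega_j}$ converges in~$L^1_{\rm loc}(\R^n)$ to an entire~$0$-minimizer, which we call~$u_\omega$. By Proposition~\ref{supprop}, the convergence is uniform on compact sets. A point of either open half-space in~\eqref{planelike} lies in the corresponding half-space for~$\omega_j$ when~$j$ is large, so~\eqref{planelike} passes to the limit. This proves Theorem~\ref{mainthm}. \qed

\end{document}
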